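# Breakdown of scale-free networks under optimal attack

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cheapest way to disintegrate a random network whose degree distribution $P(k)$ has finite mean, when cutting a link costs 1 and removing a site costs an integer $w\ge2$. We prove an explicit lower bound on the cost, and a necessary and sufficient condition for it to be exact. For $P(k)\sim k^{-\alpha}$ the condition holds for every $\alpha>2$ once $w$ is large enough. The case $w=2$ gives the smallest fraction of sites, $p_{\rm opt}$, whose removal destroys the spanning cluster. Near the percolation threshold the resulting formula is exact for $\alpha>3$ and fails for $\alpha<3$. In the latter range, the exact solutions with $w\ge3$ can be converted into attacks on sites alone. For the usual model of the Internet, with $\alpha=2.5$ and minimal degree 1, this gives $0.921\%\le p_{\rm opt}\le0.941\%$. Removal of the most connected sites requires $1.83\%$.

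---

Scale-free networks withstand random failures, but break apart when a small fraction of their sites is removed deliberately [1]. Cohen, Erez, ben-Avraham and Havlin [2], and Callaway *et al.* [3], found the critical fraction $p_{\rm hub}$ for removal in order of decreasing degree. The spanning cluster disappears when

$$\sum_{\text{kept sites}}k(k-1)P(k)=\langle k\rangle ,\tag{1}$$

a criterion later proved by Janson [4]. Equation (1) describes one strategy, so it bounds the true threshold $p_{\rm opt}$ only from above.

Better attacks have since been designed [5–8], and the nonrigorous cavity method gives numerical estimates of $p_{\rm opt}$ [6,7]. On the rigorous side, Janson and Thomason related the problem to the removal of cycles [9]. The value $1/4$ is known for random cubic graphs [10], and Schmidt, Pfister and Zdeborová obtained upper bounds from a greedy attack on the 2-core [11]. Balashov *et al.* [12] treated regular and Poisson networks of large degree, but gave only upper bounds for scale-free ones. We know of no earlier exact or nearly matching bounds for a power law. In this Letter we obtain both, by solving a family of problems in which links may be attacked as well as sites.

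Each of $N$ sites is given a number of stubs (its degree), and the $L$ stubs are paired uniformly at random to form links. We assume that the degree frequencies tend to $P(k)$ and that $L/N\to\langle k\rangle<\infty$. We also assume $0<\langle k(k-2)\rangle\le\infty$, so that a spanning cluster exists. "With high probability" (whp) refers to $N\to\infty$.

Let a link cost 1 and a site cost an integer $w\ge2$. Bounds on the optimal cost per site, $C_w$, have the following meaning.

- $C_w\ge b$: for each $\delta>0$ there is $\epsilon>0$ such that whp every attack of cost at most $(b-\delta)N$ leaves a cluster of more than $\epsilon N$ sites.
- $C_w\le b$: for each $\delta>0$, whp some attack of cost at most $(b+\delta)N$ leaves only clusters of bounded size.

Bounds on $p_{\rm opt}$ are read in the same way, with sites alone removed, at unit cost.

For $0\le x\le1$ define

$$n_j(x)=\sum_kP(k)\binom kj x^j(1-x)^{k-j},$$

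$$\Phi_w(x)=\sum_{j\ge2}\min(j-1,w)\,n_j(x)-\tfrac12\langle k\rangle x^2 .\tag{2}$$

Two conditions on $x$ will be needed:

$$\langle k\rangle x^2=\sum_{j=2}^{w+1}j\,n_j(x),\tag{3}$$

$$g\equiv(w+1)(w+2)\,n_{w+2}(x)\ \le\ h\equiv\sum_{j=3}^{w+1}j\,n_j(x).\tag{4}$$

Every maximizer of $\Phi_w$ is positive and solves (3), as shown below. Our results are as follows.

**(A)** For every such $P$ and every $w$,

$$C_w\ge\max_x\Phi_w(x),\qquad p_{\rm opt}=\tfrac12C_2,\qquad p_{\rm opt}\ge\frac1w\max_x\Phi_w(x).\tag{5}$$

**(B)** If some $x\in(0,1]$ satisfies (3) and (4), then $C_w=\Phi_w(x)$. Conversely, if (4) fails at a maximizer of $\Phi_w$, then $C_w>\max\Phi_w$. For $w=2$, condition (4) reads $4n_4\le n_3$ and gives $p_{\rm opt}=\Phi_2(x)/2$.

**(C)** If $x\in(0,1]$ satisfies (3) and (4), then

$$p_{\rm opt}\le\frac{\Phi_w(x)}w+\sum_{d=3}^{w}\frac{\nu_d}{d(d-1)} .\tag{6}$$

To obtain the numbers $\nu_d$, start from $\rho_j=n_j(x)$ for $3\le j\le w+1$. For $d=w+1,w,\dots,4$ in turn, run the linear system

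$$\dot\rho_j=(j+1)\rho_{j+1}-j\rho_j\quad(3\le j<d),\qquad \dot\rho_d=-d\rho_d-\frac1d\sum_{j=3}^dj\rho_j\tag{7}$$

until $\rho_d=0$, and then record $\nu_{d-1}=\sum_j(j/2-1)\rho_j$. For $w=3$ the bound has a closed form, with $q=4n_4/h$:

$$p_{\rm opt}\le\frac{\Phi_3(x)}3+\frac{h\,Q(q)}{36},\qquad Q(q)=\sqrt{1+2q^2}\;e^{-2\sqrt2\arctan(\sqrt2q)} .\tag{8}$$

We begin by replacing disintegration with a local constraint, combining the argument of [9] with the representation of Zhou [6]. In a *cover*, some sites are removed, some links are cut, and each remaining site chooses at most one of its stubs. A stub is *covered* if it is chosen or its site is removed. Every uncut link must contain a covered stub. Such choices exist exactly when each remaining cluster has at most one cycle. In particular, a graph of minimal degree at least 2 can be covered by a number of cuts equal to its *excess*, the number of links minus the number of sites. Let $F_w$ be the least cost of a cover of the network.

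Any cover leads to an attack of nearly the same cost. Indeed, a forest is broken into clusters of size at most $\ell$ by removing at most $N/\ell$ sites [9], and at most $N/\ell$ further sites open the cycles of the larger clusters.

For the reverse direction, cut all links at sites of degree above $M$. For large $M$ this costs at most $\delta N$. Among the other sites, the expected number of sets of $u\le\epsilon N$ sites spanning at least $j=\lceil(1+\delta)u\rceil$ links is at most

$$\binom Nu\frac{(Mu)^{2j}}{2^j\,j!\,(L-2j)^j}\le\big[{\rm const}\cdot(u/N)^\delta\big]^u .$$

The sum over $u$ tends to zero if $\epsilon$ is small. Hence whp any attack leaving no cluster larger than $\epsilon N$ becomes a cover after $2\delta N$ more cuts. Bounds on $C_w$ are therefore the same as limiting bounds on $F_w/N$.

Next we show that two cuts can be traded for one site. Take a cover with $b$ cuts and restore the cut links. Remove the sites of degree above $M$, and then the $o(N)$ sites on cycles of length at most $\ell$. The 2-core of what remains, obtained by repeatedly discarding sites of degree below 2, has excess at most $b$. While this core has a site of degree at least 3, remove that site and recompute the core.

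Each removal lowers the excess by at least 2. Recomputing the core raises it by 1 for each tree that has split off. Such a tree formed a cycle with the removed site, so it has at least $\ell$ sites, and there are at most $N/\ell$ of these trees in all. After at most $(b+N/\ell)/2$ removals the core consists of disjoint cycles, and no cuts are needed. Letting $M,\ell\to\infty$ gives $p_{\rm opt}\le C_2/2$. An attack on sites is also a mixed attack, so $C_w\le wp_{\rm opt}$. Thus all of (A) follows from its first inequality.

Exchanging the partners in two links changes $F_w$ by at most 2. Azuma's inequality for pairings [13] then gives

$$\Pr\big(|F_w-\mathbb EF_w|>\epsilon N\big)\le2e^{-{\rm const}\cdot\epsilon^2N}.\tag{9}$$

It is therefore enough to study the mean.

We now prove the lower bound by interpolation [14], using the random-walk device of Salez [15]. Let $\xi,\xi',\xi_1,\xi_2,\dots$ be independent, with any common law on $[0,1]$. We claim that

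$$\liminf\frac{\mathbb EF_w}N\ge\sum_kP(k)\,\mathbb E\min\Big(w,\sum_{i\le k}\xi_i-\max_{i\le k}\xi_i\Big)-\frac{\langle k\rangle}2\,\mathbb E\min(\xi,\xi').\tag{10}$$

Consider a partial network with $i$ random links. Let $j$ other random stubs carry independent penalties $\xi$, each payable if its stub is not covered. The remaining $r=L-2i-j$ stubs are free of constraints. Let $E(i,j)$ be the mean optimal cost.

For a free stub $s$, let $\gamma_s$ be the extra cost of requiring $s$ to be covered, truncated at 1. A new penalty $\xi$ at $s$ raises the optimum by $\min(\gamma_s,\xi)$. A new link $ss'$ raises it by $\min(\gamma_s,\gamma_{s'})$. Given the partial network, for independent uniform free stubs $s,s'$ we have

$$\mathbb E\big[\min(\gamma_s,\gamma_{s'})-2\min(\gamma_s,\xi)+\min(\xi,\xi')\big]=\int_0^1\big[\Pr(\gamma_s>t)-\Pr(\xi>t)\big]^2dt\ge0 .$$

Requiring $s\ne s'$ changes the first term by at most $1/r$. Hence

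$$E(i,j+1)\le\tfrac12E(i,j)+\tfrac12E(i+1,j)+\tfrac12\mathbb E\min(\xi,\xi')+\frac1{2r}.$$

Iterate this inequality, starting with no links and $\lceil L^{2/3}\rceil$ free stubs. Each step discards a penalty and adds a link with probability $1/2$, so the number of free stubs performs a simple random walk. Stop when no penalties remain, or when the number of free stubs has halved. The latter has probability $O(L^{-1/3})$.

Since $E\le L$ and $E(i,0)\le\mathbb EF_w$, we obtain

$$E(0,L)\le\mathbb EF_w+\tfrac L2\,\mathbb E\min(\xi,\xi')+o(L).$$

In $E(0,L)$ the sites do not interact. Each is either removed or covers its most expensive stub, which yields (10). Taking $\xi=1$ with probability $x$, and $\xi=0$ otherwise, turns the right side into $\Phi_w(x)$. This proves (A).

To see where (4) comes from, let $k'$ be the number of other stubs at the site of a random stub. Put $f(x)=\Pr[1\le{\rm Bin}(k',x)\le w]$. Differentiation gives

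$$\Phi_w'=\langle k\rangle\,[f(x)-x],\qquad f'=\lambda_0-\lambda_w,\qquad\lambda_i=\frac{(i+1)(i+2)\,n_{i+2}}{\langle k\rangle x^2}.\tag{11}$$

Here $\lambda_i=\mathbb E\{k'\Pr[{\rm Bin}(k'-1,x)=i]\}$. Since $\mathbb Ek'>1$, we have $f(x)>x$ for small $x>0$. Also $f(1)\le1$. Every maximizer is therefore positive and satisfies $f(x)=x$, which is Eq. (3). At a root of (3), $1-\lambda_0=h/(\langle k\rangle x^2)>0$, and (4) says that $\lambda_0+\lambda_w\le1$.

Suppose that (4) fails at a maximizer $x$. Then $x<1$, because $f(1)=1$ forces $n_{w+2}(1)=0$. In (10), let $\xi$ equal $1$, $\frac12$ or $0$ with probabilities $x-\delta$, $2\delta$ and $1-x-\delta$. If $c_-$ of the $\xi_i$ equal 1 and $c_+$ are positive, then

$$\sum\xi_i-\max\xi_i=\tfrac12\big[(c_--1)_++(c_+-1)_+\big].$$

By concavity of $\min(w,\cdot)$, the right side of (10) is at least $\frac12[\Phi_w(x-\delta)+\Phi_w(x+\delta)]$. The concavity inequality has a surplus of $\frac12$ when $(c_-,c_+)=(w,w+2)$, an event of probability $2\langle k\rangle\lambda_w\delta^2+o(\delta^2)$. By (11),

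$$C_w\ge\Phi_w(x)+\tfrac12\langle k\rangle(\lambda_0+\lambda_w-1)\,\delta^2+o(\delta^2).$$

For small $\delta$ this exceeds $\Phi_w(x)$, which proves the converse in (B).

From now on assume (3) and (4). We construct a cover of cost $N\Phi_w(x)+o(N)$. The plan is to label the stubs almost consistently, to show that the network may be resampled given the labels, and to cover the resampled network.

Give each stub $s$ an incoming bit $a_s$. Its outgoing bit $b_s$ is 1 if between 1 and $w$ of the *other* stubs at its site have incoming bit 1, and is 0 otherwise. A link $ss'$ is *consistent* if $a_s=b_{s'}$ and $a_{s'}=b_s$. This is a warning-propagation rule, and (4) is its usual linear stability condition [16]. In particular, we make no assumption that the fixed point is unique.

If $x=1$, setting all $a_s=1$ leaves only $o(N)$ inconsistent links. If $x<1$, start from independent bits of mean $x$, and repeatedly replace all $a_s$ by the outgoing bits of their partners. For a fixed number of rounds the statistics converge to those on the branching tree that describes the network locally. On that tree, the histories of the incoming bits at a site are independent, and each bit has mean $x$ because $f(x)=x$.

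Following the two-copy idea of Aldous and Bandyopadhyay [17], let $\theta_t$ be the correlation coefficient between the values of a bit in rounds $t$ and $t+1$. Then $\theta_0=0$. For each $k'$, expand the outgoing bit as

$$b=\sum_S\hat b(S)\prod_{i\in S}\frac{a_i-x}{\sqrt{x(1-x)}},$$

where $S$ runs over subsets of the $k'$ inputs. By orthonormality,

$$\theta_{t+1}=\varphi(\theta_t),\qquad\varphi(\theta)=\frac{\mathbb E\sum_S\hat b(S)^2\,\theta^{|S|}-x^2}{x(1-x)} .$$

The coefficients of $\varphi$ are nonnegative and sum to 1. An input affects $b$ precisely when the other inputs contain $0$ or $w$ ones, so $\varphi'(1)=\lambda_0+\lambda_w\le1$. Moreover $\varphi$ is not linear, since $b$ is not affine in its inputs when $k'\ge2$. Thus $\theta_t$ is the probability that a nondegenerate branching process of mean at most 1 dies out within $t$ generations. It follows that $\theta_t\to1$.

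Call the number of incoming ones at a site its *class* $c$. Letting $t$ grow slowly with $N$, we find $\eta_N\to0$ such that whp the network has a labeling $a$ with two properties:

- The joint frequencies of degree and class are within $\eta_N$, in total variation, of $P(k)\binom kcx^c(1-x)^{k-c}$.
- The set $W$ of stubs on inconsistent links has size at most $\eta_NN$.

Call any pair $(a,W)$ obeying these two numerical bounds *admissible*.

The labeling depends on the network. We remove this dependence by a planting argument of the kind used in [18]. For an admissible pair, let $\Omega(a,W)$ be the event that $W$ is paired within itself and all other links are consistent. Given this event, the stubs outside $W$ are matched uniformly and independently according to their types $a_sb_s$: 11 with 11, 00 with 00, and 10 with 01.

The numbers $L_{ab}$ of these stubs have asymptotic proportions $x^2$, $(1-x)^2$, $x(1-x)$ and $x(1-x)$. When $\Omega$ is not empty, Stirling's formula gives

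$$\Pr(\Omega)=\frac{(|W|-1)!!\,(L_{11}-1)!!\,(L_{00}-1)!!\,L_{10}!}{(L-1)!!}=\big[x^x(1-x)^{1-x}\big]^Le^{o(N)} .$$

An admissible labeling has $xL+o(N)$ ones, so there are at most $[x^x(1-x)^{1-x}]^{-L}e^{o(N)}$ admissible pairs. Hence $\sum_{(a,W)}\Pr(\Omega)\le e^{o(N)}$.

The bound (9) also holds given $\Omega$. Suppose that $\mathbb E(F_w\mid\Omega)\le BN+o(N)$ along every sequence of admissible pairs. A union bound then gives

$$\Pr\big[F_w>(B+2\epsilon)N\big]\le o(1)+e^{o(N)-{\rm const}\cdot\epsilon^2N}\to0 .$$

The same reasoning applies to $F_2$. We may therefore fix $(a,W)$ and condition on $\Omega$.

Remove the sites of class $c\ge w+2$, and the $o(N)$ sites with a stub in $W$. Let each site of class 1 choose its one stub with $a_s=1$. This covers all stubs of type 10, since they occur only in class 1 and in classes $c\ge w+2$. Two independent random graphs remain to be covered:

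- The graph $Z$ consists of the 00 links among sites of classes $0$ and $w+1$.
- The graph $K$ consists of the 11 links. A site of class $2\le c\le w+1$ has $c$ stubs of this type, and other sites have none.

Consider $Z$ first. It is empty if $x=1$, so let $x<1$. The number of 00 stubs per site tends to $Y_0=\langle k\rangle(1-x)^2$. Of these, $Y=(w+2)n_{w+2}(1-x)/x$ belong to class $w+1$. A 00 link therefore leads to class $w+1$ with probability $Y/Y_0$. The mean number of further stubs it reaches at a site of class 0 is

$$\frac1{Y_0}\sum_kP(k)\,k(k-1)(1-x)^k=\lambda_0<1 .$$

So the clusters of class-0 sites are subcritical. Cut each link of $Z$ that touches a site of degree above $M$ or a class-0 cluster of more than $M$ sites. Then cut the links on cycles of length at most $M+1$. The cost per site vanishes as $N\to\infty$ and then $M\to\infty$, and we omit it below.

Call two sites of class $w+1$ *rivals* if they are now adjacent in $Z$ or attached to the same class-0 tree. Then $Z$ can be covered provided no two rivals are both kept. Indeed, each tree is then attached to at most one kept site, by a single link, and its sites choose the stubs leading toward that link. A tree attached to no kept site is oriented toward any root.

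The number $r(v)$ of rivals of a site $v$ is at most $M^3$, and we set $r(v)=0$ outside class $w+1$. Summing over paths through class 0 gives, whp,

$$\frac1N\sum_vr(v)\le\frac{Y^2}{Y_0(1-\lambda_0)}+o(1)=\frac{g^2}{(w+1)^2h}+o(1).\tag{12}$$

Now fix $Z$ and reveal $K$ one link at a time. Covered stubs of $K$ wait in a queue for their partners, and the other unpaired stubs are *open*. When a site is removed, its stubs join the queue. Initially the queue holds $o(N)$ stubs, from the sites that meet $W$, and all remaining sites of class $w+1$ are *undecided*. There are two kinds of step.

1. If the queue is not empty, take a stub from it and reveal its partner. If the partner is also queued, we have a *collision*. Otherwise the partner's site $v$ is *hit*. If $v$ was undecided, keep it and remove its undecided rivals. If $v$ is left with one open stub, it chooses that stub, which joins the queue.
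2. If the queue is empty, remove a uniformly random undecided site.

Stop when the queue is empty and no site is undecided. No two rivals have been kept. The open stubs form a uniformly paired graph $K'$ with degrees between 2 and $w$, whose sites have not yet chosen a stub. We cover it by ${\rm exc}(K')$ cuts, where exc denotes the excess.

Each of the $R$ sites removed in this process covers $w+1$ stubs of $K$. Each other site that leaves $K$ covers one. Only collisions cover a link twice, so

$${\rm exc}(K)-{\rm exc}(K')=wR-\#\text{collisions}+o(N).\tag{13}$$

By (3), $\Phi_w=w\sum_{j\ge w+2}n_j+\sum_{j=2}^{w+1}(j/2-1)n_j$, and the last sum is the limit of ${\rm exc}(K)/N$. The cover therefore costs

$$N\Phi_w(x)+\#\text{collisions}+o(N).\tag{14}$$

It remains to show that collisions are rare. Let $X$ be the length of the queue and $U$ the number of unpaired stubs of $K$. A hit at a site with two open stubs leaves $X$ unchanged. Any other hit changes $X$ by $-1$, plus $w+1$ for each rival removed. A collision lowers $X$ by 2. In a step of the first kind, the mean change of $X$ is thus at most $\Delta/(U-1)$, where

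$$\Delta=(w+1)^2\sum_{v\ \rm undecided}r(v)-\#\{\text{open stubs at sites with at least three of them}\}.$$

To control $\Delta$ we use exponential clocks, as in [19]. Give each stub an independent clock of rate 1, and always take as partner the other unpaired stub with the earliest clock. Give each undecided site a further clock of rate 1, and use these in the same way for steps of the second kind. Since the clocks have no memory, all choices are uniform. Let $\tau$ and $\tau'$ be the last clock values used in the two kinds of step. Call a site *intact* if all its stub clocks exceed $\tau$ and its site clock, if it has one, exceeds $\tau'$.

For sites of class $3\le c\le w+1$ present at the start, put $\psi(v)=(w+1)^2r(v)-c(v)$. If $r(v)\ge1$, then $\psi(v)>0$, and $v$ can be undecided only if it is intact. If $r(v)=0$ and $v$ is intact, then all its $c(v)$ stubs are still open. In both cases $v$ contributes at most $\psi(v)\mathbf 1\{v\text{ intact}\}$ to $\Delta$. The Glivenko–Cantelli theorem gives, uniformly in $\tau$ and $\tau'$,

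$$\Delta\le e^{-(w+1)\tau-\tau'}\sum_{c(v)=w+1}\psi(v)\;-\sum_{3\le c(v)\le w}c(v)\,e^{-c(v)\tau}+o(N)\le e^{-(w+1)\tau-\tau'}\sum_v\psi(v)+o(N).$$

By (12), $\sum_v\psi(v)\le N(g^2/h-h)+o(N)$. Condition (4) therefore gives $\Delta\le o(N)$ throughout the process, whp.

Fix $\delta>0$. While $U\ge\delta N$, the queue has bounded increments, and its drift is at most $o(1)$ whenever it is nonempty. There are $O(N)$ steps, so Azuma's inequality gives $\max X=o(N)$ over this period. Each of these steps is then a collision with probability $o(1)$. The remaining steps produce at most $\delta N$ collisions. As $\delta$ is arbitrary, Eq. (14) completes the proof of (B).

To prove (C), we remove sites from $K'$ instead of cutting its links. Apply the same process to $K'$, with the sites of degree $w$ undecided and with no rivals. Repeat with $w-1$, and so on, until only degrees 2 and 3 remain. These later stages are the greedy attack of [8], and (7) is a time change of the equations found for it in [11]. We must check that the rivals in the first stage do not alter those equations.

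Consider the stage with top degree $d\ge4$. Let $N\rho_j$ count the sites with $j\ge3$ open stubs, and put $H=\sum_{j\ge3}j\rho_j$. Let $NT$ count the hits at such sites. The queue has length $dR-NT+o(N)$, and this is $o(N)$. Hence $R/N=T/d+o(1)$, whether the removals were forced by rivals or not. Each such hit lands on a site with $j$ open stubs with probability $j\rho_j/H$. The differential equation method [20] now gives (7), in the time variable defined by $\dot T=H$.

The method applies as long as $H$ stays positive, which it does. While $\rho_d>0$, the density $\rho_{d-1}$ becomes positive and decays at rate at most $d-1$. On the other hand, $\dot\rho_d\le-(d+1)\rho_d-(1-1/d)\rho_{d-1}$. So $\rho_d$ vanishes at a finite time, with $H>0$.

By (13) and (14), we have removed $N(\Phi_w-\nu_w)/w$ sites by the end of the first stage. The stage with top degree $d\le w$ removes $N(\nu_d-\nu_{d-1})/(d-1)$ more, and $N\nu_3$ cuts finish the cover, all up to $o(N)$. Pricing this cover at 2 per site bounds $F_2$, and $p_{\rm opt}=C_2/2$ gives (6).

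For $w=3$, put $q=4\rho_4/H$. Then (7) becomes $\dot H=(2q-4)H$ and $\dot q=-(1+2q^2)$. Integrating from the initial value of $q$ down to zero gives $\nu_3=hQ(q)/6$, which is (8).

We now apply these results to scale-free networks, $P(k)=ck^{-\alpha}$ for $k\ge m$, with $\alpha>2$. Since $\Phi_2\le\Phi_w\le\langle k\rangle x$, all maximizers lie above $x_0=\max\Phi_2/\langle k\rangle>0$. On $[x_0,1]$ we have $n_j\le cj^{-\alpha}/x_0$. Thus $g=O(w^{2-\alpha})$, while $h$ stays bounded away from zero for large $w$. *For every $\alpha>2$ and every $m$ with a spanning cluster, the exact cost in (B) and the bound in (C) hold for all sufficiently large $w$.*

The small values of $w$ are easily decided near the percolation threshold. Let links first fail at random, each surviving with probability $\pi$. The result is again a uniformly paired network, with $n_j(x)$ replaced by $n_j(y)$, where $y=\pi x$. Any root of (3) obeys $y\le\pi\Pr[{\rm Bin}(k',y)\ge1]$, so $y\to0$ as $\pi$ decreases to its critical value (which is zero for $\alpha\le3$). In this limit $n_j$ becomes a Riemann sum:

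$$n_j(y)\sim c\,y^{\alpha-1}\,\frac{\Gamma(j+1-\alpha)}{j!}\qquad(j>\alpha-1).\tag{15}$$

Thus $4n_4/n_3\to4-\alpha$ for $\alpha<4$. For $\alpha\ge4$ the ratio tends to zero. *Close to the threshold, $p_{\rm opt}=\frac12\max\Phi_2$ for every $\alpha>3$, and $p_{\rm opt}>\frac12\max\Phi_2$ for every $\alpha<3$.*

For $\alpha<3$, write $\sigma=3-\alpha$. With $w=3$, Eq. (15) gives $g/h\to(1+\sigma)(2+\sigma)/(4+\sigma)$. This is below 1 for $\alpha>4-\sqrt3\approx2.27$, so (8) applies there. Put $A_2=1+\sigma/2$ and $A_3=A_2+\sigma(1+\sigma)/6$. For $w=2,3$ the roots of (3) satisfy

$$y^\sigma\sim\frac{c\pi\,\Gamma(\sigma)A_w}{\langle k\rangle},\qquad\Phi_w\sim\frac{\sigma\langle k\rangle y^2}{2(2-\sigma)\pi}.$$

The ratio of the upper bound (8) to the lower bound $\frac12\max\Phi_2$ therefore tends to

$$\frac23\Big(\frac{A_3}{A_2}\Big)^{2/\sigma}\left[1+\frac{(2-\sigma)(4+\sigma)}{36A_3}\,Q\Big(\frac{1+\sigma}{4+\sigma}\Big)\right].\tag{16}$$

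This is $1.014$ as $\alpha\to3$, and $1.018$ both at $\alpha=2.5$ and as $\alpha\to4-\sqrt3$.

Finally, take the undiluted networks with $m=1$. Inserting $k^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-kt}dt$ and substituting $e^t=1+xu$ gives, for $j\ge1$,

$$n_j(x)=\frac1{\zeta(\alpha)\Gamma(\alpha)}\int_0^\infty\frac{[\ln(1+xu)]^{\alpha-1}}{(1+u)^{j+1}}\,du .\tag{17}$$

The integrand for $h-g$ changes sign once, from negative to positive. For $x<x_1$, the ratio $\ln(1+xu)/\ln(1+x_1u)$ increases with $u$. Hence (4) at $x_1$ implies (4) at every smaller $x$.

The numbers below are evaluations of the formulas, not simulations. They use $x=1-e^{-t}$ and the standard expansion

$$\sum_{k\ge1}k^{-\beta}e^{-kt}=\Gamma(1-\beta)\,t^{\beta-1}+\sum_{i\ge0}\zeta(\beta-i)\frac{(-t)^i}{i!}.$$

For $\alpha=2.5$, the Internet exponent used in [2], we obtain the following values, each multiplied by $\zeta(2.5)=1.34149$.

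| $t$ | $2n_2$ | $3n_3$ | $4n_4$ | $20n_5$ | $\langle k\rangle x^2$ |
|---|---|---|---|---|---|
| 0.24 | 0.07258 | 0.03149 | 0.01806 | 0.04787 | 0.11894 |
| 0.25 | 0.07560 | 0.03298 | 0.01896 | 0.05033 | 0.12782 |

For $w=3$, Eq. (3) has a root between the two rows, at $t\approx0.249$. Condition (4) holds in the second row, and hence at the root. The mixed problem is therefore solved exactly, with $C_3\approx0.02726$. At the root, $h\approx0.0386$ and $q\approx0.365$, which we insert in (8). For the lower bound we use $\Phi_2\approx0.018436$ at $t=0.2$. Together these give

$$0.00921\le p_{\rm opt}\le0.00941 .\tag{18}$$

For the same discrete distribution, Eq. (1) requires the removal of all sites with $k\ge10$ and 43% of those with $k=9$, so $p_{\rm hub}\approx0.0183$.

For $\alpha=3.3$, another exponent considered in [2], Eq. (3) with $w=2$ has a root at $t\approx0.0203$, where $4n_4/n_3\approx0.87$. Here (B) gives the threshold exactly: $p_{\rm opt}\approx1.1\times10^{-5}$, against $p_{\rm hub}\approx6.3\times10^{-5}$.

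In summary, the cost of the best attack on a random network equals the maximum of the one-variable function (2) precisely when the stability condition (4) holds. For scale-free networks this gives the exact cost for every $\alpha>2$ when sites are sufficiently expensive, and the exact critical fraction of sites near the percolation threshold when $\alpha>3$. For $\alpha\le3$ we have not determined that fraction exactly, and we enclose it between (5) and (6). In the Internet model the two bounds differ by about 2%, and they show that an attack on the hubs removes nearly twice as many sites as necessary.

---

[1] R. Albert, H. Jeong and A.-L. Barabási, Nature **406**, 378 (2000).

[2] R. Cohen, K. Erez, D. ben-Avraham and S. Havlin, Phys. Rev. Lett. **86**, 3682 (2001).

[3] D. S. Callaway, M. E. J. Newman, S. H. Strogatz and D. J. Watts, Phys. Rev. Lett. **85**, 5468 (2000).

[4] S. Janson, Electron. J. Probab. **14**, 86 (2009).

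[5] F. Morone and H. A. Makse, Nature **524**, 65 (2015).

[6] H.-J. Zhou, Eur. Phys. J. B **86**, 455 (2013); S. Mugisha and H.-J. Zhou, Phys. Rev. E **94**, 012305 (2016).

[7] A. Braunstein, L. Dall'Asta, G. Semerjian and L. Zdeborová, Proc. Natl. Acad. Sci. USA **113**, 12368 (2016). For Poisson degrees of mean 1.5, Eq. (5) gives $p_{\rm opt}\ge0.0133$. This is consistent with the value 0.0135 reached by their algorithm, and shows that their extrapolated cavity estimate, 0.0125, is too low.

[8] L. Zdeborová, P. Zhang and H.-J. Zhou, Sci. Rep. **6**, 37954 (2016).

[9] S. Janson and A. Thomason, Combin. Probab. Comput. **17**, 259 (2008).

[10] S. Bau, N. C. Wormald and S. Zhou, Random Struct. Algorithms **21**, 397 (2002).

[11] C. Schmidt, H. D. Pfister and L. Zdeborová, arXiv:1806.03134.

[12] N. Balashov, R. Cohen, A. Haber, M. Krivelevich and S. Haber, Appl. Netw. Sci. **4**, 99 (2019).

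[13] N. C. Wormald, in *Surveys in Combinatorics 1999* (Cambridge University Press), p. 239.

[14] S. Franz, M. Leone and F. L. Toninelli, arXiv:cond-mat/0307367; M. Bayati, D. Gamarnik and P. Tetali, arXiv:0912.2444.

[15] J. Salez, arXiv:1404.6647. For its use in replica bounds, see M. Lelarge and M. Oulamara, arXiv:1708.02457.

[16] L. Zdeborová, arXiv:0806.4112, Appendix C; O. Cooley, J. Lee and J. B. Ravelomanana, arXiv:2111.15577. For the analogous transition in vertex cover, see M. Weigt and A. K. Hartmann, Phys. Rev. Lett. **84**, 6118 (2000).

[17] D. Aldous and A. Bandyopadhyay, Ann. Appl. Probab. **15**, 1047 (2005).

[18] D. Achlioptas and A. Coja-Oghlan, Proc. 49th FOCS, 793 (2008); A. Coja-Oghlan, O. Cooley, M. Kang and K. Skubch, J. Combin. Theory B **137**, 178 (2019).

[19] S. Janson and M. J. Luczak, Random Struct. Algorithms **30**, 50 (2007).

[20] N. C. Wormald, Ann. Appl. Probab. **5**, 1217 (1995). We use the fact that a process with bounded increments, whose drift is a Lipschitz function of the rescaled state, follows the corresponding differential equation for $O(N)$ steps up to an error $o(N)$, whp.
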